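\documentclass[12pt,notitlepage]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ii}{{\rm i}}
\renewcommand{\O}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title{\Large\textbf{Forced vibrations of the sine-Gordon equation\\
without smallness or symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the undamped, completely resonant equation
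$u_{tt}-u_{xx}+\lambda\sin u=h(t,x)$, with Dirichlet or periodic boundary
conditions, has bounded weak solutions of period $2\pi$ for every $\lambda$
and every $h\in L^2$ orthogonal to the kernel of the d'Alembertian. This is
the counterpart of Hamel's theorem on the forced pendulum. The result
extends to generic periodic nonlinearities of zero mean. Fast oscillations
across the characteristics cancel the nonlinearity at leading order, and the
bifurcation equation is then solved at the next order, as it is in a paper of
Berti and Biasco.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is devoted to the solutions, $2\pi$-periodic in time, of the
{\sl forced sine-Gordon equation}
\begin{equation}\label{SG}
\square u+\lambda\sin u=h(t,x),\qquad \square:=\partial_{tt}-\partial_{xx},
\end{equation}
under either of the boundary conditions
$$
{\rm (D)}\quad u(t,0)=u(t,\pi)=0,\qquad\qquad
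{\rm (P)}\quad u(t,x+2\pi)=u(t,x).
$$
We put $\T:=\R/2\pi\mathbb{Z}$, and $\O:=\T\times(0,\pi)$ in case (D),
$\O:=\T^2$ in case (P). Neither $\lambda$ nor $h\in L^2(\O)$ is supposed to
be small.

The kernel $N\subset L^2(\O)$ of $\square$ consists of superpositions of two
travelling waves and has infinite dimension. For $\lambda=0$, equation
\eqref{SG} is solvable exactly when $h\in N^\bot$. The analogous condition
for the pendulum $u''+\lambda\sin u=h(t)$ is that $h$ has zero mean, and a
theorem going back to Hamel [H22] says that it is sufficient for the
existence of a periodic solution, whatever $\lambda$ is; see [MW84] and the
survey [M98]. We address the corresponding question for \eqref{SG}:
\begin{center}
{\sl does \eqref{SG} have a periodic weak solution for all $\lambda$ and
all $h\in N^\bot$?}
\end{center}

The proof for the pendulum does not carry over. The action functional is
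strongly indefinite and, more seriously, the equation provides no
compactness for the component of $u$ in $N$. Since the work of Rabinowitz
[R67] and of Br\'ezis and Nirenberg [BN78], the standard substitute for
compactness has been the monotonicity of the nonlinearity. For $\sin u$ this
is available only when $u$ stays in an interval of length $\pi$.

To our knowledge the question has been answered only under additional
hypotheses. Small $\lambda$ and $h$, subject to further conditions, are
treated by Klimperov\'a [K79], in the perturbative framework of Vejvoda
[V64]. Coron [C83] needs no smallness, but requires in case (D) that
$h(t+\pi,\pi-x)=h(t,x)$. This symmetry removes the kernel from the problem,
and it confines $h$ to a subspace of infinite codimension in $N^\bot$. A
damping term also restores compactness, see [OR98].

For non-monotone nonlinearities which are nonresonant at infinity, Willem
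[W81] and Hofer [H82] obtained solutions for a dense set of forces.
Particular classes of forces have since been handled by Caicedo, Castro,
Duque and Sanju\'an; see [CCD21], [CCDS23], and the review [CCDS17] of this
subject and of its open questions. The nonlinearity in [CCD21], [CCDS23] has
a nonzero slope at infinity, which excludes \eqref{SG}.

Our argument has a parallel in the paper [BB06] of Berti and Biasco on
$\square u=\e(u^{2k}+h)$ with $\e$ small. They observe that the even term
drops out of the bifurcation equation at leading order. The next term
contains a solution $H$ of $\square H=h$ as a weight, and it is
nondegenerate {\sl on the kernel}, although the nonlinearity is not
monotone. We show that the same situation can be created in \eqref{SG},
where neither a small parameter nor a cancellation is given in advance. In
this way we solve $\square u+g(u)=h$ for {\sl all} $h\in N^\bot$ when
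\begin{description}
\item $g(u)=\lambda\sin u$, see {\it Theorem 1};
\item $g$ is any odd trigonometric polynomial, see {\it Theorem 2};
\item $g$ is a generic smooth periodic function of zero mean, see
{\it Theorem 3}.
\end{description}

\subsection{Main Results}

Weak solutions are understood in the usual sense, recalled in Definition
\ref{df:weak}. We denote by $\Pi_N$, $\Pi_{N^\bot}$ the orthogonal
projectors of $L^2(\O)$ onto $N$, $N^\bot$. Two solutions $u_1,u_2$ are
{\sl geometrically distinct} if $e^{\ii u_1}\neq e^{\ii u_2}$ on a set of
positive measure. All statements refer to both (D) and (P).

\medskip\noindent
{\bf Theorem 1} {\it Let $\lambda\neq0$. For every $h\in N^\bot$, equation
\eqref{SG} has uncountably many geometrically distinct weak solutions in
$L^\infty(\O)$. More generally, for every $B>0$ there is $\eta>0$ such that
the same is true whenever}
$$
\|\Pi_{N^\bot}h\|_{L^2}\le B,\qquad \|\Pi_Nh\|_{L^\infty}\le\eta .
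$$

We deduce it from a statement about trigonometric polynomials
\begin{equation}\label{g}
g(u)=\sum_{k=1}^d(a_k\sin ku+b_k\cos ku),\qquad (a_d,b_d)\neq(0,0),
\end{equation}
which covers, for instance, the double sine-Gordon equation.

\medskip\noindent
{\bf Theorem 2} {\it Let $g$ be as in \eqref{g} and let $h\in N^\bot$. In
case {\rm (D)} assume that $a_d\ne0$, or that $h>0$ a.e., or that $h<0$ a.e.
\\[1mm]
{\bf (i) (Existence)} There is $\eta>0$ such that, for every Carath\'eodory
function $f:\O\times\R\to\R$ with
\begin{equation}\label{f}
|f(t,x,u)|\le\eta,\qquad |f(t,x,u)-f(t,x,u')|\le\eta|u-u'|,
\end{equation}
the equation
\begin{equation}\label{eq}
\square u+g(u)=h+f(t,x,u)
\end{equation}
has uncountably many geometrically distinct weak solutions in
$L^\infty(\O)$.
\\[1mm]
{\bf (ii) (Uniformity)} In case {\rm (P)}, and in case {\rm (D)} with
$a_d\neq0$, the number $\eta$ depends only on $g$ and on an upper bound for
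$\|h\|_{L^2}$.}

\medskip

The last theorem concerns general periodic nonlinearities. Its second part
shows that $N^\bot$ cannot be replaced by any other translate $v_0+N^\bot$,
so that $\eta$ has to depend on $B$ in Theorem 1. Let ${\cal G}^j$ be the
space of real $2\pi$-periodic functions of class $C^j$ with zero mean.

\medskip\noindent
{\bf Theorem 3} {\it {\bf (i)} Let $1\le j\le\infty$. For all $g$ in a dense
$G_\delta$ subset of ${\cal G}^j$, Theorem 1 holds with $g(u)$ in place of
$\lambda\sin u$.
\\[1mm]
{\bf (ii)} Let $g\in{\cal G}^0$ and $v_0\in N\setminus\{0\}$. For all
sufficiently large $B$, the equation $\square u+g(u)=B\sin x+v_0$ has no
weak solution.}

\begin{rem} {\bf (Regularity)}
Each of our solutions is the sum of a H\"older continuous function and of a
bounded element of $N$ which jumps across characteristics. We do not know
whether \eqref{SG} also has a continuous solution for every $h\in N^\bot$.
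For other non-monotone wave equations continuous solutions can fail to
exist, even with smooth data, see {\rm [CC09]}.
\end{rem}

\begin{rem} {\bf (Period)}
For the period $2\pi$, two closed characteristics which cross each other do
so exactly twice. This is used in Lemma \ref{lem:diag}, and we make no claim
about other rational multiples of $2\pi$.
\end{rem}

\subsection{Scheme of the Proof}

We outline the argument for \eqref{SG}. Write $u=W+p(t+x)-p(t-x)$ with
$W\in N^\bot$, and put $m:=e^{\ii p}$. The projection of \eqref{SG} on $N$,
called the {\sl kernel equation}, turns out to be
\begin{equation}\label{intro1}
\Im\big(m\,\overline{K_Wm}\big)=0,
\end{equation}
where $K_W$ is a Hermitian integral operator built from $e^{\ii W}$. Thus on
each characteristic $m$ has to be parallel to $K_Wm$, and its sign is free.

We let this sign alternate rapidly, with a small local average $\e\rho$. Then
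$\sin u$ is weakly of order $\e^2$, and the projection of \eqref{SG} on
$N^\bot$, the {\sl range equation}, keeps $W$ close to $H:=\square^{-1}h$,
however large $\lambda$ may be. Now we are in the position of [BB06]: the
kernel equation is void at order zero in $\e$, and its next term is governed
by $H$. Setting $K_Wm=\e Z$ we are led to the {\sl reduced equation}
\begin{equation}\label{intro2}
Z=K_H\Big(\rho\,\frac{Z}{|Z|}\Big).
\end{equation}

In [BB06] the next term is coercive because $H>0$. Here the integral of
$\lambda\cos u$ along a characteristic equals $\pm\e|Z|$, so the role of
coercivity is played by the condition that $Z$ {\sl vanishes nowhere}. The
main point of the paper is that, for an arbitrary $H$, one can choose a real
measure $\rho$ for which \eqref{intro2} has such a solution, and that this
solution survives small errors if $\rho$ is adjusted (Proposition
\ref{pro:red}). We place the atoms of $\rho$ on a maximal family of
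characteristics which do not interact with one another. In section
\ref{sec:12} the Schauder theorem then yields an exact solution, with a large
but {\sl fixed} frequency of alternation.

Some auxiliary devices are classical. Replacing an average by fast switching
is the chattering principle of control theory. The weak continuity of
products of waves travelling in opposite directions is the simplest case of
compensated compactness [T79]. Discontinuous solutions obtained by choosing
different roots at different points are known for nonlocal phase transition
models [BC99]. For $d>1$ the two signs are replaced by the $2d$ nodes of a
quadrature formula of Gauss-Szeg\H{o} type, compare [JNT89].

\medskip\noindent
{\bf Notations:} $\|\cdot\|_\infty$ is the supremum norm and $C^{1/2}$,
$C^{1/4}$ are the H\"older spaces. We write $c^{1/2}$ for the class of
functions whose modulus of continuity is $o(\delta^{1/2})$ as $\delta\to0$.
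The space $E$ consists of the real functions in $C^{1/2}(\oO)$ which, in case
(D), vanish on $\partial\O$. An integrable function is identified with the
measure of which it is the density.

\section{Preliminaries}

\begin{df}\label{df:weak}
Let $\psi\in L^2(\O)$. We call $u\in L^2(\O)$ a weak solution of
$\square u=\psi$ if $\int_\O u\,\square\f=\int_\O\psi\f$ for all
$\f\in C^2(\oO)$, with $\f=0$ on $\partial\O$ in case {\rm (D)}.
\end{df}

Let $S$ be the set of closed characteristics. In case (D) we take $S:=\T$ and
$s_\pm:=t\pm x\in S$. In case (P), $S$ is the disjoint union of two copies
$S_+,S_-$ of $\T$, and $s_\pm:=t\pm x\in S_\pm$. For a function $p$ on $S$
let $p_\pm:=p\circ s_\pm$. In both cases
$$
N=\{\,p_+-p_-\ :\ p\in L^2(S;\R)\,\}.
$$

Let $\square^{-1}$ multiply the Fourier coefficient of $e^{\ii(lt+jx)}$ by
$(j^2-l^2)^{-1}$ if $|j|\neq|l|$, and by $0$ otherwise; in case (D) functions
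are first extended oddly in $x$. Then $u$ is a weak solution of
$\square u=\psi$ if and only if $\psi\in N^\bot$ and
$u-\square^{-1}\psi\in N$. We need the well known estimate
\begin{equation}\label{box}
\square^{-1}\psi\in E\cap c^{1/2},\qquad
\|\square^{-1}\psi\|_{C^{1/2}}\le C_0\|\psi\|_{L^2}.
\end{equation}
The inequality follows from the Cauchy-Schwarz inequality and from
$$
\sum_{a,b\in\mathbb{Z}\setminus\{0\}}
\frac{\min\{1,(a^2+b^2)\delta^2\}}{a^2b^2}\le C\delta ,
$$
where $a=j+l$, $b=j-l$. It shows that $\square^{-1}\psi$ is a
$C^{1/2}$-limit of trigonometric polynomials, hence belongs to $c^{1/2}$. It
also shows that $\square^{-1}:L^2(\O)\to C(\oO)$ is compact.

\medskip\noindent
{\bf Integration along characteristics and technical Lemmata}

\medskip\noindent
For $\psi\in L^1(\O)$ define $I_\pm\psi\in L^1(S)$ by
$\int_S\f\,I_\pm\psi=\int_\O\f_\pm\psi$ for all $\f\in L^\infty(S)$. In case
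(D), $I_\pm\psi(s)=\int_0^\pi\psi(s\mp x,x)\,dx$. In case (P), $I_\pm\psi$ is
given on $S_\pm$ by the same integral over $(0,2\pi)$ and vanishes on
$S_\mp$. We have $I_\pm(\f_\pm\psi)=\f\,I_\pm\psi$ and, for
$\psi\in L^2(\O)$,
\begin{equation}\label{I}
\psi\in N^\bot\iff(I_+-I_-)\psi=0,\qquad\qquad\int_S(I_+-I_-)\psi=0 .
\end{equation}

Put $\beta_k:=a_k+\ii b_k$, so that $g(u)=\Im\sum_k\beta_ke^{\ii ku}$. For
$W\in E$, $1\le k\le d$ and $m\in L^\infty(S;\C)$ define
\begin{equation}\label{K}
K^k_Wm:=I_+(\bar b\,m_-)+I_-(b\,m_+),\qquad b:=\beta_ke^{\ii kW}.
\end{equation}

\begin{lem}\label{lem:K}
$K^k_W$ is an integral operator with a Hermitian kernel of class
$C^{1/2}(S\times S)$. In case {\rm (D)}, for $0\le x\le\pi$,
\begin{equation}\label{KD}
K^k_W(s,s-2x)=\tfrac12\big[\bar b(s-x,x)+b(s-x+\pi,\pi-x)\big],
\end{equation}
and $K^k_W(s,s)=a_k$. In case {\rm (P)} the kernel vanishes on
$S_+\times S_+$ and on $S_-\times S_-$, while on $S_+\times S_-$
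\begin{equation}\label{KP}
K^k_W(s,s-2x)=\tfrac12\big[\bar b(s-x,x)+\bar b(s-x+\pi,x+\pi)\big].
\end{equation}
The kernels satisfy
$$
\|K^k_W\|_{C^{1/2}}\le C(1+\|W\|_{C^{1/2}}),\qquad
\|K^k_W-K^k_{W'}\|_\infty\le C\|W-W'\|_\infty,
$$
and $K^k_W\in c^{1/2}$ if $W\in c^{1/2}$.
\end{lem}

In particular $K^k_W$ maps complex measures on $S$ boundedly into
$C^{1/2}(S)$. Next, for $z\in\C^d$ and $\xi\in\R$ let
$$
\phi_z(\xi):=\Im\sum_{k=1}^d\bar z_ke^{\ii k\xi}.
$$

\begin{lem}\label{lem:quad}
There is $\kappa=\kappa(d)>0$ with the following property. For $z\in\C^d$ and
$\vartheta,q,\mu\in\R$ such that
$$
z_d=|z_d|e^{\ii\vartheta}\ne0,\qquad|z_k|\le\kappa|z_d|\ \ (k<d),\qquad
|q|\le\kappa|z_d|,\qquad|\mu|\le\kappa,
$$
there are nodes $\xi_l(z,\vartheta,q)\in\R$ and weights
$c_l(z,\vartheta,\mu)>0$, $l=0,\dots,2d-1$, depending continuously on their
arguments, such that
\begin{equation}\label{nodes}
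\phi_z(\xi_l)=q,\qquad(-1)^l\phi_z'(\xi_l)\ge|z_d|/2,\qquad
|\partial_q\xi_l|\le2/|z_d|,
\end{equation}
and, for $q=0$,
\begin{equation}\label{weights}
\sum_lc_l=1,\qquad\sum_lc_le^{\ii k\xi_l}=0\ \ (1\le k<d),\qquad
\sum_lc_le^{\ii d\xi_l}=\mu\frac{z_d}{|z_d|}.
\end{equation}
\end{lem}

\begin{lem}\label{lem:X}
Let $X\subset c^{1/2}(S)$ be a finite dimensional complex vector space of
functions without a common zero. Then there is a nowhere vanishing
$Z_*\in X$ such that every real function $\zeta$ with $\zeta Z_*\in X$ is
locally constant.
\end{lem}

These three Lemmata are proved in the Appendix.

\section{The Lyapunov-Schmidt decomposition}

\subsection{The Range and the Kernel equations}

Let $W\in E$, $p\in L^\infty(S;\R)$, and put
$$
u:=W+p_+-p_-,\qquad z_k:=K^k_We^{\ii kp},\qquad z:=(z_1,\dots,z_d).
$$
From \eqref{K} we get
$$
e^{\ii kp}\bar z_k=I_+\big(\beta_ke^{\ii ku}\big)
+I_-\big(\overline{\beta_ke^{\ii ku}}\big).
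$$
Taking imaginary parts, real parts and integrals we find
\begin{equation}\label{ident}
(I_+-I_-)g(u)=\phi_z(p),\qquad(I_++I_-)g'(u)=\phi_z'(p),\qquad
\int_Se^{\ii kp}\bar z_k\in\R,
\end{equation}
where $\phi_z(p)$ is the function $s\mapsto\phi_{z(s)}(p(s))$. By \eqref{I},
$u$ is a weak solution of \eqref{eq} as soon as it satisfies the {\sl range
equation}
\begin{equation}\label{range}
W=\square^{-1}\big(h+f(\cdot,u)-g(u)\big)
\end{equation}
and the {\sl kernel equation}
\begin{equation}\label{kernel}
\phi_z(p)=(I_+-I_-)f(\cdot,u)\qquad\mbox{a.e. in }S.
\end{equation}

\subsection{The reduced equation}\label{sec:red}

Fix $g$ and a force $h_0\in N^\bot$ satisfying the hypotheses of Theorem 2,
and let
$$
H:=\square^{-1}h_0,\qquad K:=K^d_H .
$$
These hypotheses enter only through the following Lemma.

\begin{lem}\label{lem:diag}
There is $\alpha\ge0$ such that $1-\alpha K$ is invertible on $C(S)$, and
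$R:=(1-\alpha K)^{-1}K$ has a continuous Hermitian kernel whose diagonal
$R(s,s)$ is nonzero and of constant sign. This sign is positive if
$\alpha>0$.
\end{lem}

\textsc{Proof}: In case (D) with $a_d\neq0$ take $\alpha=0$. In the other
cases $K(s,s)=0$, and we claim that no row $K(s,\cdot)$ vanishes identically.

In case (P), for $s\in S_\pm$, formula \eqref{KP} and the Hermitian symmetry
give
$$
|K(s,s\mp2x)|=|\beta_d|\,\big|\cos\big(d\,D(x)/2\big)\big|,
$$
where $D(x):=H(s\mp x,x)-H(s\mp x+\pi,x+\pi)$. Since $D(x+\pi)=-D(x)$, the
function $D$ has a zero, and the claim follows.

In case (D) with $a_d=0$, formula \eqref{KD} gives
$$
|K(s,s-2x)|=|\beta_d|\,\big|\sin\big(d\,D(x)/2\big)\big|,
$$
where now $D(x):=H(s-x,x)+H(s-x+\pi,\pi-x)$. Every $v\in N$ satisfies
$v(t+\pi,\pi-x)=-v(t,x)$, so $D$ does not change if $H$ is replaced by
another continuous weak solution of $\square H=h_0$. The maximum principle
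[BB06, Proposition 4.9] states that, if $h_0\in N^\bot$ and $h_0>0$ a.e.,
there is such a solution which is positive in $\O$. Hence $D>0$ on
$(0,\pi)$. As $D(0)=0$, we get $K(s,s-2x)\neq0$ for small $x>0$. The case
$h_0<0$ is symmetric, and the claim is proved.

By compactness $\min_s\int_S|K(s,r)|^2dr>0$. For small $\alpha>0$ the series
of kernels $R=K+\alpha K^2+\alpha^2K^3+\dots$ converges uniformly, and
$$
R(s,s)=\alpha\int_S|K(s,r)|^2dr+O(\alpha^2)>0 .
$$
\qed

We can now solve \eqref{intro2} in a stable way. The real parameter $\tau$
below compensates for the invariance of \eqref{intro2} under rotations of
$Z$. It will be shown to vanish at the end of section \ref{sec:fix}.

\begin{pro}\label{pro:red}
There exist a nowhere vanishing $Z_*\in C(S;\C)$, a nonzero finite real
measure $\rho$ of constant sign, and a continuous map
$$
y\longmapsto(Z,\sigma,\tau)\in C(S;\C)\times C(S;\R)\times\R,
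$$
defined near $0\in C(S;\C)$ and equal to $(Z_*,0,0)$ at $y=0$, such that
\begin{equation}\label{red}
(1+\ii\tau)Z-K\Big((\rho+\sigma)\frac{Z}{|Z|}\Big)=y .
\end{equation}
\end{pro}

\textsc{Proof}: There are three steps.
\\[1mm]
{\bf Step 1:} {\sl A linear eigenvalue problem.}
Consider families of distinct points $r_j\in S$ with $R(r_i,r_j)=0$ for
$i\ne j$. Since $R\neq0$ near the diagonal, the points of such a family are
uniformly separated, so their number is bounded. Let $r_1,\dots,r_n$ be a
maximal family, and let $X$ be the complex span of the functions
$R_j:=R(\cdot,r_j)$. They have no common zero: such a zero would differ from
all the $r_j$ and could be added to the family. Moreover
$R_j=K(\cdot,r_j)+\alpha KR_j$, so $X\subset c^{1/2}$ by \eqref{box} and
Lemma \ref{lem:K}.

Define the real measure
$$
\gamma:=\alpha\,ds+\sum_{j=1}^n\frac{\delta_{r_j}}{R(r_j,r_j)},
$$
which has constant sign by Lemma \ref{lem:diag}. For $Y\in C(S;\C)$ the
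equation $Y=K(\gamma Y)$ is equivalent to $Y=\sum_jY(r_j)R_j/R(r_j,r_j)$.
Since $R_j(r_i)=0$ for $i\ne j$, this gives
\begin{equation}\label{X}
X=\{\,Y\in C(S;\C)\ :\ Y=K(\gamma Y)\,\}.
\end{equation}
{\bf Step 2:} {\sl Choice of $Z_*$ and $\rho$.}
Take $Z_*\in X$ from Lemma \ref{lem:X} and put $\rho:=|Z_*|\gamma$. By
\eqref{X}, $(Z_*,0,0)$ solves \eqref{red} with $y=0$. Furthermore
\begin{equation}\label{rigid}
\zeta\ \mbox{real},\quad\zeta Z_*\in X\qquad\Longrightarrow\qquad
\zeta\ \mbox{is constant}.
\end{equation}
In case (D) this holds because $S$ is connected. In case (P), if $\zeta$ took
different values on $S_+$ and $S_-$, then $Y:=Z_*{\bf1}_{S_+}$ would belong
to $X$. This contradicts \eqref{X}, since $K(\gamma Y)=0$ on $S_+$.
\\[1mm]
{\bf Step 3:} {\sl The linearized operator is onto.}
Near $(Z_*,0,0)$ the left hand side of \eqref{red} is a smooth map between
real Banach spaces. Its differential at that point is
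$$
L(Y,\sigma,\tau)=Y-K\Big(\ii\gamma Z_*\Im\frac{Y}{Z_*}\Big)
-K\Big(\sigma\frac{Z_*}{|Z_*|}\Big)+\ii\tau Z_* .
$$
The operator $L(\cdot,0,0)$ is a compact perturbation of the identity. Hence
the range of $L$ is closed and has finite codimension.

Let $\nu$ be a complex measure with $\Re\int L(Y,\sigma,\tau)\,d\bar\nu=0$
for all $(Y,\sigma,\tau)$, and put $P:=K\nu\in C(S;\C)$. As $K$ is Hermitian,
$\int(K\nu')\,d\bar\nu=\int\bar P\,d\nu'$ for every measure $\nu'$. Varying
$\sigma$ we find $\Re(\bar PZ_*)=0$, that is, $P=\ii\zeta Z_*$ with $\zeta$
real. Varying $Y$ we then find
$$
\Re\int Y\,d\bar\nu=\int\zeta|Z_*|^2\Im\frac{Y}{Z_*}\,d\gamma
=\Re\int Y\bar P\,d\gamma ,
$$
so that $\nu=\gamma P$. Therefore $P=K(\gamma P)$, and $\zeta$ is constant by
\eqref{X} and \eqref{rigid}. Finally, varying $\tau$,
$$
0=\Re\int\ii Z_*\bar P\,d\gamma=\zeta\int|Z_*|^2d\gamma .
$$
Since $\gamma$ has constant sign, $\zeta=0$ and $\nu=0$. Thus $L$ is onto.

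It remains onto when $\sigma$ is restricted to a suitable finite dimensional
subspace, and then its kernel is finite dimensional. The Inverse Function
Theorem, applied on a closed complement of this kernel, gives the required
map. \qed

\section{Proof of Theorems 1 and 2}\label{sec:12}

We keep the notation of section \ref{sec:red} and prove a local version of
Theorem 2.

\begin{pro}\label{pro:loc}
Let $B\ge\|h_0\|_{L^2}$. There is $\eta\in(0,1]$ such that \eqref{eq} has
uncountably many geometrically distinct bounded weak solutions whenever $f$
satisfies \eqref{f} and
\begin{equation}\label{h}
h\in N^\bot,\qquad\|h\|_{L^2}\le B,\qquad
\|\square^{-1}h-H\|_\infty\le\eta .
\end{equation}
\end{pro}

The parameters of the proof are fixed in the following order: a radius
$\delta_1$; a radius $\delta_2$ and a mollification $\rho_1$ of $\rho$; the
amplitude $\e$; the frequency $M$; and $\eta$.

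\subsection{Choice of the small parameter}

Let $B_1:=C_0\big(B+|\O|^{1/2}(\|g\|_\infty+1)\big)$. Let ${\cal C}$ be the
set of pairs $(y,W)$, with $y=(y_1,\dots,y_d):S\to\C^d$ and $W\in E$, such
that
$$
\|y_k\|_{C^{1/4}}\le\delta_1\ \ (1\le k\le d),\qquad
\|W\|_{C^{1/2}}\le B_1,\qquad\|W-H\|_\infty\le\delta_2 .
$$
It is nonempty, convex, and compact for the uniform norm.

Given $y$, put $Z_k:=y_k$ for $k<d$, and let $(Z_d,\sigma,\tau)$ be the image
of $y_d$ under the map of Proposition \ref{pro:red}. From now on
$Z:=(Z_1,\dots,Z_d)$ and $\omega:=Z_d/|Z_d|$. Let
$\chi:=\frac12\big|\int|Z_*|\,d\rho\big|>0$. We fix $\delta_1$ so small that
these objects are defined on ${\cal C}$ and satisfy
$$
|Z_d-Z_*|\le\tfrac12|Z_*|,\quad|Z_k|\le\kappa|Z_d|\ \ (k<d),\quad
|\sigma|\le1,\quad\Big|\int|Z_d|\,d(\rho+\sigma)\Big|\ge\chi .
$$
By continuity $Z$, $\omega$ and $\sigma$ range over compact sets of
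continuous functions. We identify each circle of $S$ with $[0,2\pi)$, choose
there a continuous argument $\vartheta_*$ of $Z_*$, and use for $Z_d$ the
argument $\vartheta:=\vartheta_*+{\rm Arg}(Z_d/Z_*)$, where ${\rm Arg}$ is
the principal value.

Next we fix $\delta_2>0$ and a mollification $\rho_1\in C(S;\R)$ of $\rho$
such that, on ${\cal C}$,
\begin{gather}
\big\|K^d_W\big((\rho_1+\sigma)\omega\big)-K\big((\rho+\sigma)\omega\big)
\big\|_{C^{1/4}}\le\frac{\delta_1}3,\label{m1}\\
\Big|\int_S|Z_d|(\rho_1+\sigma)\Big|\ge\frac\chi2 .\label{m2}
\end{gather}
To see that this is possible, note that $\|\rho_1\|_{L^1}\le|\rho|(S)$. So,
by Lemma \ref{lem:K}, the function in \eqref{m1} is bounded in $C^{1/2}$
independently of $\delta_2$ and $\rho_1$, and its uniform norm is at most
$$
C\delta_2+\sup_s\Big|\int K(s,\cdot)\,\omega\,d(\rho_1-\rho)\Big| .
$$
The mollifications converge to $\rho$ uniformly on compact sets of test
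functions, such as $\{K(s,\cdot)\omega\}$ and $\{|Z_d|\}$. This gives
\eqref{m2}, and \eqref{m1} follows from
$\|\cdot\|_{C^{1/4}}^2\le C\|\cdot\|_\infty\|\cdot\|_{C^{1/2}}$.

Finally we fix $\e>0$ so small that $\mu:=\e(\rho_1+\sigma)$ satisfies, on
${\cal C}$,
\begin{equation}\label{eps}
\|\mu\|_\infty\le\kappa,\qquad
C_0|\beta_d|\,|\O|^{1/2}\|\mu\|_\infty^2\le\frac{\delta_2}3 .
\end{equation}

\subsection{The oscillating profile}

Divide each circle of $S$ into the $M$ arcs $[2\pi i/M,2\pi(i+1)/M)$. Single
out one arc $J_0$, and let $A\subset J_0$ be any measurable set. We define a
label $\ell:S\to\{0,\dots,2d-1\}$. On $J_0$ put $\ell:={\bf1}_A$. Split every
other arc $J$, with left endpoint $s_J$, into $2d$ consecutive subarcs of
lengths
$$
c_l\big(Z(s_J),\vartheta(s_J),\mu(s_J)\big)\,|J|,\qquad l=0,\dots,2d-1,
$$
and put $\ell:=l$ on the subarc of index $l$. Let
$$
p^0(s):=\xi_{\ell(s)}\big(Z(s),\vartheta(s),0\big).
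$$
This function is bounded uniformly on ${\cal C}$. For $(y,W)\in{\cal C}$ and
a real function $p$ put
\begin{align*}
T_k(p)&:=\e^{-1}K^k_We^{\ii kp}\qquad(k<d),\\
T_d(p)&:=\e^{-1}K^d_We^{\ii dp}-K\big((\rho+\sigma)\omega\big),\\
Q(p)&:=\int_Se^{\ii dp}\,\overline{Z_d} .
\end{align*}

\begin{lem}\label{lem:osc}
If $M$ is large enough then, for all $(y,W)\in{\cal C}$, all $A$ and all $k$,
$$
\|T_k(p^0)\|_{C^{1/4}}\le\frac{2\delta_1}3,\quad
\big\|\square^{-1}g(W+p^0_+-p^0_-)\big\|_\infty\le\frac{2\delta_2}3,\quad
|Q(p^0)|\ge\frac{\e\chi}3 .
$$
\end{lem}

\textsc{Proof}: Otherwise one of the inequalities fails along a sequence
$M\to\infty$, for some $(y^M,W^M)$ and $A^M$. We may assume that
$(y^M,W^M)\to(y,W)\in{\cal C}$ uniformly. Let $p^M$ be the corresponding
profiles, and let $Z,\omega,\mu$ refer to the limit $y$.

The nodes and the weights converge uniformly to uniformly continuous
functions on $[0,2\pi)$. By \eqref{weights}, the mean of $e^{\ii kp^M}$ over
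an arc $J\ne J_0$ is therefore $m_k(s_J)+o(1)$, uniformly in $J$, where
$$
m_k:=0\quad(k<d),\qquad m_d:=\mu\,\omega .
$$
As $|J_0|\to0$, we get $e^{\ii kp^M}\rightharpoonup m_k$ weakly$^*$ in
$L^\infty(S)$.

Consequently $K^k_{W^M}e^{\ii kp^M}\to K^k_Wm_k$ pointwise, and also in
$C^{1/4}$, the sequence being bounded in $C^{1/2}$. Thus $T_k(p^M)\to0$ in
$C^{1/4}$ for $k<d$, while $T_d(p^M)$ converges in $C^{1/4}$ to the function
in \eqref{m1}. Moreover $Q(p^M)\to\int_S\mu|Z_d|$, which has modulus at least
$\e\chi/2$ by \eqref{m2}.

Since $(s_+,s_-)$ are local coordinates in $\O$, integration over small
characteristic rectangles shows that
$e^{\ii k(p^M_+-p^M_-)}\rightharpoonup(m_k)_+(\overline{m_k})_-$ weakly$^*$
in $L^\infty(\O)$. Hence
$$
g(W^M+p^M_+-p^M_-)\rightharpoonup
\Im\big(\beta_de^{\ii dW}(m_d)_+(\overline{m_d})_-\big)
\qquad\mbox{in }L^2(\O).
$$
The compact operator $\square^{-1}$ turns this into uniform convergence, and
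by \eqref{box} and \eqref{eps} the limit has uniform norm at most
$\delta_2/3$. So all the inequalities hold for large $M$, a contradiction.
\qed

We fix such an $M\ge2$. The profile $p^0$ solves $\phi_Z(p^0)=0$, and we now
correct it to take $f$ into account.

\begin{lem}\label{lem:p}
Let $f$ satisfy \eqref{f} with $\eta$ small enough, independently of $A$.
There is a continuous map ${\cal C}\ni(y,W)\mapsto p\in L^1(S)$ such that,
with $u:=W+p_+-p_-$,
\begin{equation}\label{p}
\e\,\phi_Z(p)=(I_+-I_-)f(\cdot,u),\qquad(-1)^\ell\phi_Z'(p)>0,\qquad
\|p-p^0\|_\infty\le C\eta/\e .
\end{equation}
Here $C$ does not depend on $y,W,A,f,\eta$.
\end{lem}

\textsc{Proof}: For $p\in L^1(S;\R)$ let
$q[p]:=\e^{-1}(I_+-I_-)f(\cdot,W+p_+-p_-)$. Then
$$
\|q[p]\|_\infty\le2\pi\eta/\e,\qquad
\|q[p]-q[p']\|_{L^1}\le(4\pi\eta/\e)\|p-p'\|_{L^1}.
$$
Recall that $|Z_d|\ge\frac12\min|Z_*|>0$. By \eqref{nodes}, for small $\eta$
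the map
$$
p\longmapsto\xi_\ell\big(Z,\vartheta,q[p]\big)
$$
is well defined and is a contraction of $L^1(S;\R)$ with constant $1/2$. Its
fixed point satisfies \eqref{p}. For a given $p$, the value of this map is
continuous in $L^1$ with respect to $(y,W)$. Indeed the endpoints of the
subarcs move continuously, and dominated convergence applies. So the fixed
point is continuous too. \qed

\subsection{The fixed point argument}\label{sec:fix}

\textsc{Proof of Proposition \ref{pro:loc}.}
Fix $A$, and let $p$, $u$ be as in Lemma \ref{lem:p}. Define on ${\cal C}$
$$
{\cal T}(y,W):=\Big(T_1(p),\dots,T_d(p);\
\square^{-1}\big(h+f(\cdot,u)-g(u)\big)\Big).
$$
{\bf Step 1:} {\sl ${\cal T}$ has a fixed point.}
Denote the last component by $W'$. By \eqref{box}, $W'\in E$ and
$\|W'\|_{C^{1/2}}\le B_1$. By Lemma \ref{lem:osc}, \eqref{p} and \eqref{h},
\begin{gather*}
\|T_k(p)\|_{C^{1/4}}\le\frac{2\delta_1}3+C'\eta,\qquad
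\|W'-H\|_\infty\le\frac{2\delta_2}3+C'\eta,\\
|Q(p)|\ge\frac{\e\chi}3-C'\eta ,
\end{gather*}
where $C'$ depends only on the quantities already fixed. We choose $\eta$ so
small that ${\cal T}({\cal C})\subset{\cal C}$ and $Q(p)\neq0$. The map
${\cal T}$ is continuous for the uniform norm, because $p$ is uniformly
bounded and depends continuously on $(y,W)$ in $L^1$. The Schauder theorem
gives a fixed point.

At this point the range equation \eqref{range} holds. Moreover, by the
definition of $T_k$ and by \eqref{red}, the functions
$z_k=K^k_We^{\ii kp}$ satisfy
\begin{equation}\label{z}
z_k=\e Z_k\quad(k<d),\qquad z_d=\e(1+\ii\tau)Z_d .
\end{equation}
{\bf Step 2:} {\sl $\tau=0$.}
Integrating the equation in \eqref{p} over $S$ and using \eqref{I} we obtain
$$
\sum_{k=1}^d\Im\int_Se^{\ii kp}\,\overline{Z_k}=0 .
$$
The terms with $k<d$ vanish by \eqref{z} and the last formula in
\eqref{ident}. Hence $Q(p)$ is real. The same formula with $k=d$ says that
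$(1-\ii\tau)Q(p)$ is real. As $Q(p)\ne0$, we conclude that $\tau=0$.

Thus $z=\e Z$, and the equation in \eqref{p} is the kernel equation
\eqref{kernel}. So $u=:u_A$ is a bounded weak solution of \eqref{eq}.
\\[1mm]
{\bf Step 3:} {\sl Multiplicity.}
By \eqref{ident} and \eqref{p}, the function
$(I_++I_-)g'(u_A)=\e\phi'_Z(p)$ is negative a.e. in $A$ and positive a.e. in
$J_0\setminus A$. It depends only on $e^{\ii u_A}$. Therefore sets $A$ which
differ by a set of positive measure give geometrically distinct solutions.
\qed

\noindent
\textsc{Proof of Theorem 2.}
Part (i) is Proposition \ref{pro:loc} with $h_0=h$. In the cases listed in
(ii), the Proposition applies to every $h_0$ in the ball
${\cal B}:=\{h_0\in N^\bot:\|h_0\|_{L^2}\le B\}$ and gives a number
$\eta(h_0)$. Since ${\cal B}$ is weakly compact, $\square^{-1}{\cal B}$ is
compact in $C(\oO)$. It is thus covered by finitely many open balls with
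centres $\square^{-1}h_0$ and radii $\eta(h_0)$. The least of these radii
works for all $h\in{\cal B}$. \qed

\noindent
\textsc{Proof of Theorem 1.}
Apply Theorem 2 with $d=1$, $a_1=\lambda$, $b_1=0$, with the force
$\Pi_{N^\bot}h$ and with $f:=\Pi_Nh$. \qed

\section{Proof of Theorem 3}

{\bf Part (i).}
The set ${\cal P}$ of trigonometric polynomials \eqref{g} with $a_d\neq0$ is
dense in ${\cal G}^j$. For $g_0\in{\cal P}$ and $B\in\mathbb{N}$ let
$\eta(g_0,B)$ be given by Theorem 2-(ii). The sets
$$
U_B:=\bigcup_{g_0\in{\cal P}}
\big\{g\in{\cal G}^j:\ \|g-g_0\|_{C^1}<\tfrac12\eta(g_0,B)\big\}
$$
are open and dense, so their intersection is a dense $G_\delta$. Let $g$
belong to it. Given $B$, choose $g_0$ as in the definition of $U_B$. If
$\|\Pi_{N^\bot}h\|_{L^2}\le B$ and
$\|\Pi_Nh\|_{L^\infty}\le\frac12\eta(g_0,B)$, then Theorem 2 applies to $g_0$
and $\Pi_{N^\bot}h$ with $f:=g_0(u)-g(u)+\Pi_Nh$.
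\\[2mm]
{\bf Part (ii).}
Suppose that there are weak solutions $u_n$ for a sequence $B_n\to\infty$.
Since $\sin x\in N^\bot$ and $\square\sin x=\sin x$, we have
$$
v_0=\Pi_Ng(u_n),\qquad u_n=B_n\sin x+w_n+(p_n)_+-(p_n)_- ,
$$
where $w_n:=-\square^{-1}g(u_n)$ and $p_n\in L^2(S;\R)$. By \eqref{box} we
may assume that $w_n$ converges uniformly.

Fix $k\ge1$ and expand
$e^{\ii kB_n\sin x}=\sum_j\Gamma_{n,j}e^{\ii jx}$. At every point, the second
or the third derivative of the phase $kB_n\sin x-jx$ has modulus at least
$kB_n/2$. Van der Corput's lemma [S93, Chapter VIII] gives
$\sup_j|\Gamma_{n,j}|=O(B_n^{-1/3})$. The integral of $e^{\ii k(u_n-w_n)}$
over a small rectangle $\{t+x\in J,\ t-x\in J'\}\subset\O$ equals
$$
\frac12\sum_j\Gamma_{n,j}\int_Je^{\ii kp_n(s)}e^{\ii js/2}\,ds
\int_{J'}e^{-\ii kp_n(r)}e^{-\ii jr/2}\,dr .
$$
By the Cauchy-Schwarz and Bessel inequalities it is
$O(\sup_j|\Gamma_{n,j}|)$. Hence $e^{\ii k(u_n-w_n)}$ tends weakly to $0$ in
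$L^2(\O)$, and so does $e^{\ii ku_n}$. Since $g$ is a uniform limit of
trigonometric polynomials of zero mean, $g(u_n)\rightharpoonup0$. It follows
that $v_0=0$, a contradiction. \qed

\section{Appendix}

\textsc{Proof of Lemma \ref{lem:K}.}
The form
$$
\int_S\bar\f\,K^k_Wm=\int_\O\big(\bar b\,\bar\f_+m_-+b\,\bar\f_-m_+\big)
$$
is Hermitian. In case (D),
$$
K^k_Wm(s)=\int_0^\pi\bar b(s-x,x)\,m(s-2x)\,dx
+\int_0^\pi b(s+x,x)\,m(s+2x)\,dx .
$$
Replacing $x$ by $\pi-x$ in the second integral we get \eqref{KD}. The map
$(s,x)\mapsto(s,s-2x)$ sends $\T\times[0,\pi]$ onto $S\times S$ and glues the
two boundary circles along the diagonal. On both circles \eqref{KD} equals
$\Re\beta_k=a_k$, because $W=0$ on $\partial\O$. So the kernel is continuous
across the diagonal.

In case (P), for $s\in S_+$ we have
$K^k_Wm(s)=\int_0^{2\pi}\bar b(s-x,x)\,m(s-2x)\,dx$, with $s-2x\in S_-$.
Grouping $x$ and $x+\pi$ gives \eqref{KP}. The values on $S_-\times S_+$
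follow by Hermitian symmetry.

In both cases the kernel inherits, up to constants, the modulus of continuity
of $W$. The remaining assertions follow from the formulas. \qed

\noindent
\textsc{Proof of Lemma \ref{lem:quad}.}
After translating $\xi$ by $\vartheta/d$ and dividing by $|z_d|$, we may
assume $z_d=1$ and $\vartheta=0$. Then $\phi_z-q$ is $O(\kappa)$-close to
$\sin d\xi$ in $C^1$. For small $\kappa$ the Implicit Function Theorem gives
zeros $\xi_l$ near $l\pi/d$, which are distinct modulo $2\pi$ and satisfy
\eqref{nodes}.

Let $q=0$. The space ${\cal V}$ of real trigonometric polynomials of degree
at most $d$ has dimension $2d+1$. By trigonometric interpolation, evaluation
at $\xi_0,\dots,\xi_{2d-1}$ maps ${\cal V}$ onto $\R^{2d}$. Its kernel is
therefore the line spanned by $\phi_z$. Let $\Lambda$ be the real linear
functional on ${\cal V}$ whose complexification satisfies
$$
\Lambda1=1,\qquad\Lambda e^{\ii k\xi}=0\ \ (1\le k<d),\qquad
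\Lambda e^{\ii d\xi}=\mu .
$$
Then $\Lambda\phi_z=\Im\mu=0$. So $\Lambda$ is a linear combination of the
evaluations, with unique coefficients $c_l$, and this is \eqref{weights}. The
$c_l$ are continuous, since they solve a linear system with continuous data
and injective matrix. They all equal $1/(2d)$ when $\mu=0$ and
$z_1=\dots=z_{d-1}=0$, hence they are positive for small $\kappa$. \qed

\noindent
\textsc{Proof of Lemma \ref{lem:X}.}
We first show that some element of $X$ has no zeros. Fix a Hermitian norm on
$X$. The complex linear functionals $Y\mapsto Y(s)$ are nonzero and depend
continuously on $s$, so their norms are bounded below. Cover $S$ by
$O(1/\delta)$ arcs of length $\delta$. If $Y$ lies in the unit ball and
vanishes somewhere on the arc with centre $s$, then
$|Y(s)|\le o(\delta^{1/2})$, uniformly in $Y$ and $s$. The set of such $Y$
has Lebesgue measure $o(\delta)$. Summing over the arcs and letting
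$\delta\to0$, we see that almost every $Y$ has no zeros.

So the set $X_0$ of nowhere vanishing elements of $X$ is open and nonempty.
For $Z\in X$ define the real linear map
$$
{\cal A}_Z:X\to C(S;\R),\qquad{\cal A}_ZY:=\Im(Y\bar Z).
$$
Choose $Z_*\in X_0$ for which the rank of ${\cal A}_{Z_*}$ is maximal, and
let $V$ be the range of ${\cal A}_{Z_*}$.

Suppose that $Y=\zeta Z_*\in X$ with $\zeta$ real, so that
${\cal A}_{Z_*}Y=0$. Let $U\in X$. For small real $t\ne0$ we have
$Z_*+tU\in X_0$. The range of ${\cal A}_{Z_*+tU}$ contains
$t^{-1}{\cal A}_{Z_*+tU}Y={\cal A}_UY$, and it contains vectors which
converge to a basis of $V$ as $t\to0$. The maximality of the rank forces
${\cal A}_UY\in V$. On the other hand
$$
{\cal A}_UY=\zeta\,\Im(Z_*\bar U)=-\zeta\,{\cal A}_{Z_*}U .
$$
As $U$ is arbitrary, $\zeta V\subset V$. Now $V$ is finite dimensional and
contains the positive function ${\cal A}_{Z_*}(\ii Z_*)=|Z_*|^2$. Hence the
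functions $\zeta^j|Z_*|^2$, $j\ge0$, are linearly dependent, and the values
of $\zeta$ are roots of one nonzero polynomial. Being continuous,
$\zeta=Y/Z_*$ is locally constant. \qed

\section*{References}

\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[BC99] Bates, P. W.; Chmaj, A.:
{\sl An integrodifferential model for phase transitions: stationary solutions
in higher space dimensions}, J. Statist. Phys. 95 (1999), 1119--1139.

[BB06] Berti, M.; Biasco, L.:
{\sl Forced vibrations of wave equations with non-monotone nonlinearities},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 439--474. We use the
numbering of arXiv:math/0410619.

[BN78] Br\'ezis, H.; Nirenberg, L.:
{\sl Forced vibrations for a nonlinear wave equation},
Comm. Pure Appl. Math. 31 (1978), 1--30.

[CC09] Caicedo, J. F.; Castro, A.:
{\sl A semilinear wave equation with smooth data and no resonance having no
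continuous solution}, Discrete Contin. Dyn. Syst. 24 (2009), 653--658.

[CCD21] Caicedo, J. F.; Castro, A.; Duque, R.:
{\sl A semilinear wave equation with non-monotone nonlinearity and forcing
flat on characteristics}, Electron. J. Differential Equations, Special Issue
01 (2021), 91--99.

[CCDS17] Caicedo, J. F.; Castro, A.; Duque, R.; Sanju\'an, A.:
{\sl The semilinear wave equation with non-monotone nonlinearity: a review},
Rend. Istit. Mat. Univ. Trieste 49 (2017), 207--214.

[CCDS23] Caicedo, J. F.; Castro, A.; Duque, R.; Sanju\'an, A.:
{\sl A semilinear wave equation with non-monotone nonlinearity},
Electron. J. Differential Equations, Special Issue 02 (2023), 81--86.

[C83] Coron, J.-M.:
{\sl Periodic solutions of a nonlinear wave equation without assumption of
monotonicity}, Math. Ann. 262 (1983), 273--285.

[H22] Hamel, G.:
{\sl \"Uber erzwungene Schwingungen bei endlichen Amplituden},
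Math. Ann. 86 (1922), 1--13.

[H82] Hofer, H.:
{\sl On the range of a wave operator with nonmonotone nonlinearity},
Math. Nachr. 106 (1982), 327--340.

[JNT89] Jones, W. B.; Nj{\aa}stad, O.; Thron, W. J.:
{\sl Moment theory, orthogonal polynomials, quadrature, and continued
fractions associated with the unit circle},
Bull. London Math. Soc. 21 (1989), 113--152.

[K79] Klimperov\'a, N.:
{\sl Periodic solutions to the inhomogeneous sine-Gordon equation},
Comment. Math. Univ. Carolin. 20 (1979), 329--333.

[M98] Mawhin, J.:
{\sl Seventy-five years of global analysis around the forced pendulum
equation}, Proceedings of Equadiff 9, Masaryk University, Brno, 1998,
115--145.

[MW84] Mawhin, J.; Willem, M.:
{\sl Multiple solutions of the periodic boundary value problem for some
forced pendulum-type equations}, J. Differential Equations 52 (1984),
264--287.

[OR98] Ortega, R.; Robles-P\'erez, A. M.:
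{\sl A maximum principle for periodic solutions of the telegraph equation},
J. Math. Anal. Appl. 221 (1998), 625--651.

[R67] Rabinowitz, P.:
{\sl Periodic solutions of nonlinear hyperbolic partial differential
equations}, Comm. Pure Appl. Math. 20 (1967), 145--205.

[S93] Stein, E. M.:
{\sl Harmonic Analysis}, Princeton University Press, 1993.

[T79] Tartar, L.:
{\sl Compensated compactness and applications to partial differential
equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV,
Pitman, 1979, 136--212.

[V64] Vejvoda, O.:
{\sl Periodic solutions of a linear and weakly nonlinear wave equation in one
dimension, I}, Czechoslovak Math. J. 14 (1964), 341--382.

[W81] Willem, M.:
{\sl Density of the range of potential operators},
Proc. Amer. Math. Soc. 83 (1981), 341--344.

\end{document}
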